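\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Prob{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Id{{\rm Id}}
\def\Re{{\rm Re}\,}
\def\Gr{{\mathcal G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title{The sparse circular law without independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xi_n$ be a random matrix with an arbitrary isotropic log-concave distribution on $\R^{n\times n}$, for example the uniform distribution on an isotropic convex body. Keep each entry with probability $p_n$ and replace the others by zero. We show that the circular law holds for every choice of $\Xi_n$ if and only if $p_nn\to\infty$ and $p_n\to0$. Under the first condition alone, and with any deterministic shift of bounded normalized Hilbert--Schmidt norm, the eigenvalues follow the Brown measure of the limiting $*$-distribution. This includes the dense case $p_n=1$. In the very sparse range we also prove the circular law when the complete graph is replaced by an arbitrary regular graph. No independence or symmetry of the weights is assumed.
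\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an $n\times n$ matrix $B$ with eigenvalues $\lambda_j(B)$ and singular values $s_1(B)\geq\dots\geq s_n(B)$, write
$$\mu(B):=\frac1n\sum_{j=1}^n\delta_{\lambda_j(B)},\qquad \nu(B):=\frac1n\sum_{j=1}^n\delta_{s_j(B)}.$$
We say that a sequence of random matrices $A_n$ obeys the {\it circular law} if $\mu(A_n)$ converges weakly in probability to the uniform measure $\mu_\circ$ on the unit disc.

For normalized matrices with i.i.d.\ entries of finite variance, this was proved by Tao and Vu \cite{TV}, after work of Girko, Bai and many others; see \cite{BC}. Rudelson and Tikhomirov \cite{RT} treated matrices in which each i.i.d.\ entry is kept with probability $p_n$, and reached the optimal condition $p_nn\to\infty$. Sah, Sahasrabudhe and Sawhney gave another proof \cite{SSS1} and established a limiting law for $0/1$ matrices with constant $p_nn$ \cite{SSS2}. Recently, Han and Song \cite{HS} proved the circular law for all doubly stochastic variance profiles with vanishing entries, under a mild continuity assumption on the entry distribution. All these results concern independent entries.

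Log-concavity is the standard substitute for independence in asymptotic geometric analysis. A random vector is {\it log-concave} if it has a density $e^{-V}$ with $V$ convex (the value $+\infty$ is allowed). It is {\it isotropic} if it has mean zero and identity covariance. The circular law is known for dense matrices with i.i.d.\ isotropic log-concave rows \cite{Ad1,Ad2}. Adamczak and Chafa\"\i\ \cite{AC} proved it for dense isotropic log-concave matrices that are {\it unconditional}, meaning that the signs of the entries are independent, symmetric, and independent of their magnitudes. They also observed that without this assumption the limit need not be circular.

In this paper we consider general log-concave matrices, at every level of sparsity with $p_nn\to\infty$. We follow Girko's method, which compares the functions
$$L_\eta(z)=L_\eta^A(z):=\frac1{2n}\log\det\big((A-z)(A-z)^*+\eta^2\big),\qquad\eta\geq0.$$
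The function $L_0$ is the logarithmic potential of $\mu(A)$, while for $\eta>0$ the function $L_\eta$ is stable under perturbations of $A$.

Call a set $\Omega\subset[n]\times[n]$ {\it $d$-quasirandom} if
\begin{equation}\label{eq: quasi}
\Big|\,|\Omega\cap(I\times J)|-\frac dn|I||J|\,\Big|\leq d^{2/3}n\qquad\mbox{for all }I,J\subset[n].
\end{equation}
We identify $\R^\Omega$ with the real matrices that vanish outside $\Omega$, and write $\Xi_\Omega$ for the projection of a matrix $\Xi$ onto $\R^\Omega$. Our main technical result is the following estimate, in which the dimension plays no role.

\begin{theor}[Contribution of the small singular values]\label{th: tech}
There are universal constants $C,c>0$ with the following property. Let $C\leq d\leq n$, let $\Omega$ be $d$-quasirandom, and let $X$ be a log-concave random vector in $\R^\Omega$ with $\Cov X\succeq\Id$. Let $M$ be a non-random complex matrix, set $A:=M+X/\sqrt d$, and assume that $\E\|A\|_{HS}^2\leq dn$. Then for all $R\geq1$ and $\eta\in(0,1]$,
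$$\E\int_{|z|\leq R}\big(L_\eta(z)-L_0(z)\big)\,dz\leq C_R\,(\eta^c+d^{-c}),$$
where $dz$ is the Lebesgue measure on $\C$ and $C_R$ depends only on $R$.
\end{theor}

It follows that the singular values of the shifted matrices always determine the limiting spectrum.

\begin{theor}[Convergence to the Brown measure]\label{th: brown}
Fix $K\geq1$. Let $\Xi_n$ be log-concave in $\R^{n\times n}$, with $\Id\preceq\Cov\Xi_n\preceq K\,\Id$ and $\E\|\Xi_n\|_{HS}^2\leq Kn^2$. Let $M_n$ be non-random, with $\|M_n\|_{HS}^2\leq Kn$. Let $\Omega_n$ contain each element of $[n]\times[n]$ with probability $p_n\in(0,1]$, independently of everything else, where $p_nn\to\infty$. Set
$$A_n:=M_n+\frac1{\sqrt{p_nn}}\,(\Xi_n)_{\Omega_n}.$$
Suppose that $\E\,\nu(A_n-z)$ converges weakly to a measure $\nu_z$ for almost every $z$. Then $U(z):=\int\log s\,d\nu_z(s)$ is locally integrable, and $\mu(A_n)$ converges weakly in probability to the probability measure $\frac1{2\pi}\Delta U$.
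\end{theor}

The assumption on $\E\,\nu(A_n-z)$ always holds along a subsequence, since these measures are tight and depend equicontinuously on $z$. It holds along the whole sequence if the expected $*$-moments of $A_n$ converge to those of an element of a tracial von Neumann algebra. In that case $\frac1{2\pi}\Delta U$ is, by definition, the Brown measure of this element.

The main result of the paper says exactly when the limit is circular regardless of the weights.

\begin{theor}\label{th: main}
For a sequence $p_n\in(0,1]$ and $\Omega_n$ as above, the following are equivalent.
\begin{enumerate}
\item For every sequence of isotropic log-concave $\Xi_n$ in $\R^{n\times n}$, the matrices $\frac1{\sqrt{p_nn}}(\Xi_n)_{\Omega_n}$ obey the circular law.
\item $p_nn\to\infty$ and $p_n\to0$.
\end{enumerate}
\end{theor}

In the very sparse range, the geometry of the underlying graph is irrelevant as well. The next theorem covers, for instance, diluted band matrices on tori of any dimension, with the bandwidth and the mean degree growing arbitrarily slowly.

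\begin{theor}[Arbitrary graphs]\label{th: graphs}
There is a universal $c>0$ with the following property. Let $\Gr_n$ be any $D_n$-regular simple graph on $[n]$, viewed as a symmetric subset of $[n]\times[n]$, and let $\Xi_n$ be isotropic and log-concave in $\R^{\Gr_n}$. Let $\Omega_n$ contain each ordered pair from $\Gr_n$ with probability $p_n$, independently of everything else. If $p_nD_n\to\infty$ and $p_nD_n\leq D_n^c$, then the matrices $\frac1{\sqrt{p_nD_n}}(\Xi_n)_{\Omega_n}$ obey the circular law.
\end{theor}

All four theorems use the recently established Kannan--Lov\'asz--Simonovits (KLS) inequality \cite{BKL,SZ,BK}. The last one also uses a theorem from \cite{HS}.

Our results have two limitations. Log-concave weights have densities, so the results do not contain the case of discrete i.i.d.\ weights from \cite{RT}. Also, we do not know whether the condition $p_nD_n\leq D_n^c$ in Theorem~\ref{th: graphs} can be relaxed to $p_n\to0$.

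\section{Overview of the proof}

Lower bounds on singular values are usually obtained by exposing one row after all the others. For a general log-concave matrix, the conditional law of the last row may be very degenerate. We use a global property instead: if $X$ is log-concave in $\R^N$ with $\Cov X\succeq\Id$ and $G$ is a standard Gaussian vector, then passing from $X$ to $X+tG$ raises the entropy by at most $CNt^\gamma$. This is proved in Section~\ref{s: entropy}.

The entropy bound has two consequences. First, $X+tG$ has Fisher information much smaller than $N/t^2$. Integration by parts turns this into a bound on the number of small singular values (Section~\ref{s: intermediate}). That bound says nothing about the last $nd^{-c}$ singular values. As in \cite{RT}, these are the main difficulty, because $d$ may be far smaller than $\log n$.

Second, the determinant is not much smaller than a smoothed version of itself, which is a weighted sum of squares of its minors (Section~\ref{s: smoothed}). The minors that appear are those obtained by deleting the rows and columns of a matching contained in $\Omega$. Thus we never have to bound the smallest singular value. It is enough to find a large minor of this special form, and this is a deterministic problem.

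The Cauchy--Binet formula provides large minors, but the deleted rows and columns need not be matched in $\Omega$. In Section~\ref{s: smallest} we remove the matching constraint with a capacity inequality for stable polynomials. The price is that the rows and columns receive unknown weights $a_i$, $b_j$, of which we know only that $a_ib_j$ is bounded below on $\Omega$. Quasirandomness shows that few weights are small, and a long cycle in $\Omega$ pairs each small weight with a large one. The vertices outside the cycle, which include those with empty rows or columns, are handled by averaging over $z$.

In Section~\ref{s: decoupling} we show that a sparse random set of coordinates of a log-concave vector is close to having independent entries. The smoothed determinant is Lipschitz, so this reduces Theorem~\ref{th: graphs} to independent weights. The limit theorems are proved in Section~\ref{s: circular}.

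\section{Preliminaries}

The letters $C,c$ denote positive universal constants that may change from line to line, and $G$ denotes a standard Gaussian vector independent of everything else. For a random vector $X$ with density $f$, its entropy is $h(X):=-\E\log f(X)$. If $f$ is smooth and positive, its Fisher information is $\mathcal J(X):=\E|\nabla\log f(X)|^2$. We write $H^{I,J}$ for the matrix $H$ with the rows in $I$ and the columns in $J$ deleted, and $a^I:=\prod_{i\in I}a_i$. An empty determinant equals $1$.

\subsection{Known inequalities}

Linear images and independent sums of log-concave vectors are log-concave. A centered log-concave variable of unit variance has density at most $1$, and each of its moments is bounded by a universal constant.

\begin{theor}[KLS inequality, \cite{BKL,SZ,BK}]\label{th: KLS}
If $X$ is log-concave and $f$ is locally Lipschitz, then $\Var f(X)\leq C\,\|\Cov X\|\,\E|\nabla f(X)|^2$.
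\end{theor}

\begin{theor}[Ball--Nguyen, \cite{BN}]\label{th: BN}
Let $X$ be isotropic and log-concave, and suppose that $\lambda\Var f(X)\leq\E|\nabla f(X)|^2$ for all smooth $f$. If $X'$ is an independent copy of $X$, then
$$h\Big(\frac{X+X'}{\sqrt2}\Big)-h(X)\geq\frac{\lambda}{4(1+\lambda)}\big(h(G)-h(X)\big).$$
\end{theor}

We use the following standard facts about entropy. Adding an independent vector does not decrease $h$ and does not increase $\mathcal J$. De Bruijn's identity states that $\frac d{ds}h(X+\sqrt s\,G)=\frac12\mathcal J(X+\sqrt s\,G)$. For independent $X,W,W'$, the data processing inequality gives $h(X+W+W')-h(X+W)\leq h(W+W')-h(W)$, and hence
\begin{equation}\label{eq: triangle}
h(X+W')-h(X)\leq\big[h(X+W)-h(X)\big]+\big[h(W+W')-h(W)\big].
\end{equation}

We also need Mirsky's inequality,
\begin{equation}\label{eq: mirsky}
\sum_j|s_j(B)-s_j(B')|\leq\sum_js_j(B-B')\leq\sqrt n\,\|B-B'\|_{HS},
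\end{equation}
and Weyl's inequality $\sum_j|\lambda_j(B)|^q\leq\sum_js_j(B)^q$ for $q>0$.

A real polynomial is {\it stable} if it is identically zero or has no zeros with all variables in the open upper half-plane. Stability is preserved by multiplying a variable by a positive number, identifying two variables, differentiating, and substituting a real value for a variable. If $f_{00}+f_{10}x+f_{01}y+f_{11}xy$ is stable, then $f_{00}f_{11}\leq f_{10}f_{01}$. See \cite{Wagner}.

\subsection{Basic properties of quasirandom sets}

Suppose $\Omega$ contains each element of $[n]\times[n]$ independently with probability $d/n$. By Bernstein's inequality and a union bound, it is $d$-quasirandom with probability at least
\begin{equation}\label{eq: prob quasi}
1-2\cdot4^n\exp(-d^{1/3}n/3).
\end{equation}

The cycle in the next lemma is found by the depth-first search argument of \cite{BKS}.

\begin{lemma}\label{l: quasi}
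Let $\Omega$ be $d$-quasirandom, $C\leq d\leq n$, and set $\delta:=2d^{-1/6}$. Then $|\Omega|\leq2dn$, and the following hold.
\begin{enumerate}
\item For all $u,v\in[0,1]^n$, we have $\frac1d\sum_{(i,j)\in\Omega}u_iv_j\geq\frac1n\sum_iu_i\sum_jv_j-nd^{-1/3}$.
\item If $|I|,|J|\geq\delta n$, then $\Omega$ meets $I\times J$.
\item There are a set $V\subset[n]$ with $|V^c|\leq4\delta n$ and a permutation $\pi$ of $V$ such that $(i,\pi(i))\in\Omega$ for all $i\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound on $|\Omega|$ and (2) are immediate from \eqref{eq: quasi}, and (1) follows from it by bilinearity.

For (3), run a depth-first search on the directed graph $\Omega$. At some moment the sets of finished and of unvisited vertices have the same size. There is no edge from the first set to the second, so this size is less than $\delta n$. The remaining vertices form a directed path with more than $(1-2\delta)n$ vertices. By (2), there is an edge from the last $\lceil\delta n\rceil$ vertices of the path to the first $\lceil\delta n\rceil$. It closes a cycle with at least $(1-4\delta)n$ vertices.
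\end{proof}

\section{Small Gaussian perturbations barely raise the entropy}\label{s: entropy}

\begin{prop}\label{p: entropy}
There is a universal $\gamma\in(0,1/4]$ such that for every log-concave $X$ in $\R^N$ with $\Cov X\succeq\Id$ and every $t\in(0,1]$,
$$h(X+tG)-h(X)\leq CNt^\gamma\qquad\mbox{and}\qquad\mathcal J(X+tG)\leq CNt^{\gamma-2}.$$
\end{prop}

By convexity, small independent copies of $X$ can be added to $X$ at little cost in entropy. A sum of many such copies is close to Gaussian, and this will give the result.

\begin{proof}
Assume first that $X$ is isotropic, with density $e^{-V}$. Let $X_0=X,X_1,X_2,\dots$ be independent copies of $X$. As observed by Cover and Zhang \cite{CZ}, Gibbs' inequality and the convexity of $V$ give, for any convex combination,
\begin{equation}\label{eq: CZ}
h\Big(\sum_l\alpha_lX_l\Big)\leq\E\,V\Big(\sum_l\alpha_lX_l\Big)\leq\E\,V(X)=h(X).
\end{equation}
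Set $S_m:=(X_1+\dots+X_m)/\sqrt m$ and $\mathcal D_m:=h(G)-h(S_m)\geq0$. Each $S_m$ is isotropic and log-concave, so Theorems~\ref{th: KLS} and~\ref{th: BN} give $\mathcal D_m-\mathcal D_{2m}\geq c\,\mathcal D_m$. By \eqref{eq: CZ}, $\mathcal D_1-\mathcal D_2\leq N\log\sqrt2$. Hence $\mathcal D_1\leq CN$, and $\mathcal D_m\leq CNm^{-c}$ whenever $m$ is a power of $2$.

Apply \eqref{eq: triangle} with $W=\sqrt t\,S_m$ and $W'=tG$. By \eqref{eq: CZ} and scaling,
$$h(X+W)-h(X)\leq N\log(1+\sqrt{tm}).$$
Since Gaussian vectors maximize the entropy for a given covariance,
$$h(W+W')-h(W)=h(S_m+\sqrt t\,G)-h(S_m)\leq\frac N2\log(1+t)+\mathcal D_m.$$
Choosing a power of $2$ with $t^{-1/2}\leq m<2t^{-1/2}$, we get the entropy bound.

In general, write $X=b+\Sigma^{1/2}\widetilde X$ with $\widetilde X$ isotropic and $\Sigma\succeq\Id$. Then
$$h(X+tG)-h(X)=h(\widetilde X+t\Sigma^{-1/2}G)-h(\widetilde X)\leq h(\widetilde X+tG)-h(\widetilde X),$$
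because $G$ is distributed as the sum of $\Sigma^{-1/2}G$ and an independent Gaussian vector.

Finally, de Bruijn's identity and the monotonicity of $\mathcal J$ yield
$$\frac{t^2}4\,\mathcal J(X+tG)\leq h(X+tG)-h(X+tG/\sqrt2)\leq h(X+tG)-h(X).\qedhere$$
\end{proof}

The constant $\gamma$ is fixed from now on.

\section{The smoothed determinant}\label{s: smoothed}

Let $P$ be a non-zero polynomial on $\R^N$ with complex coefficients that is affine in each variable. For $\tau>0$ set
$$Z_\tau(x):=\E\,|P(x+\tau G)|^2=\sum_{S\subset[N]}\tau^{2|S|}\,|\partial_SP(x)|^2,$$
where $\partial_S$ is the mixed derivative in the variables from $S$. Note that $Z_\tau>0$ and $Z_\tau\geq|P|^2$.

\begin{prop}\label{p: smoothed}
The function $\log Z_\tau$ is $(1/\tau)$-Lipschitz with respect to the $\ell_1$-norm. If $X$ is log-concave in $\R^N$ with $\Cov X\succeq\Id$ and $\tau\in(0,1]$, then
$$\E\log\frac{Z_\tau(X)}{|P(X)|^2}\leq CN\tau^{\gamma/2}.$$
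\end{prop}
\begin{proof}
As a function of one coordinate $x_e$, $Z_\tau$ has the form $\alpha((x_e-x_0)^2+\tau^2)+\beta$ with $\alpha,\beta\geq0$ and $x_0\in\R$. Its logarithmic derivative is at most $1/\tau$ in absolute value. This proves the first assertion.

For the second, set $t:=\sqrt\tau$ and
$$F(x):=|P(x)|^{-1/2}\sum_S\big(\tau^{|S|}|\partial_SP(x)|\big)^{1/2},$$
so that $Z_\tau/|P|^2\leq F^4$. Let $\varphi_t$ be the density of $tG$. If $g$ is a real Gaussian variable of variance $t^2$ and any mean, then
$$\E\,|\alpha g+\beta|^{-1/2}\leq3\,(t|\alpha|)^{-1/2}\qquad\mbox{for all }\alpha,\beta\in\C,\ \alpha\neq0.$$
The derivative $\partial_SP$ does not depend on the variables from $S$. Integrating these variables one at a time, we get for every $y$
$$\int\frac{|\partial_SP(x)|^{1/2}}{|P(x)|^{1/2}}\,\varphi_t(y-x)\,dx\leq(3t^{-1/2})^{|S|}.$$
Therefore $\int F(x)\varphi_t(y-x)\,dx\leq(1+3\tau^{1/4})^N$.

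We now change the measure, as in the Donsker--Varadhan inequality. Let $Y:=X+tG$, and let $f_X,f_Y$ be the densities of $X$ and $Y$. The pair $(X,Y)$ has density $f_X(x)\varphi_t(y-x)$, so Jensen's inequality gives
$$\E\log\frac{F(X)f_Y(Y)}{f_X(X)}\leq\log\iint F(x)f_Y(y)\varphi_t(y-x)\,dx\,dy\leq3N\tau^{1/4}.$$
In other words, $\E\log F(X)\leq h(Y)-h(X)+3N\tau^{1/4}$. It remains to apply Proposition~\ref{p: entropy}.
\end{proof}

\section{The intermediate singular values}\label{s: intermediate}

We count the singular values of size at most about $\eta$ by the quantity
$$r_\eta(H):=\sum_{j=1}^n\frac{\eta^2}{s_j(H)^2+\eta^2}.$$

\begin{prop}\label{p: intermediate}
Let $d$, $\Omega$ and $X$ be as in Theorem~\ref{th: tech}, and let $B$ be any non-random complex matrix. Then for all $\eta\in(0,1]$,
$$\E\,r_\eta(B+X/\sqrt d)\leq Cn\,(\eta^{\gamma/8}+d^{-1/6}).$$
\end{prop}
\begin{proof}
Let $t:=\eta^{1+\gamma/4}$, $Y:=X+tG\in\R^\Omega$ and $H:=B+Y/\sqrt d$. Set
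$$T:=(HH^*+\eta^2)^{-1},\qquad T':=(H^*H+\eta^2)^{-1},\qquad Q:=H^*T.$$
Then $\|Q\|_{HS}^2\leq n/(4\eta^2)$. The numbers $u_i:=\eta^2T_{ii}$ and $v_j:=\eta^2T'_{jj}$ lie in $[0,1]$, and $\sum_iu_i=\sum_jv_j=r_\eta(H)$.

Let $E_{ij}$ be the matrix units. The derivative of $Q$ in the direction $E_{ij}$ equals
$$E_{ji}T-H^*T(E_{ij}H^*+HE_{ji})T=\eta^2T'E_{ji}T-QE_{ij}Q,$$
where we used $\Id-H^*TH=\eta^2T'$. Hence
$$\frac{\partial}{\partial Y_{ij}}\Re Q_{ji}=\frac1{\sqrt d}\Big(\frac{u_iv_j}{\eta^2}-\Re(Q_{ji}^2)\Big),\qquad(i,j)\in\Omega.$$
The entries of $Q$ are bounded and have bounded derivatives. Integration by parts against the density of $Y$ and the Cauchy--Schwarz inequality give
$$\E\sum_{(i,j)\in\Omega}\frac{\partial}{\partial Y_{ij}}\Re Q_{ji}\leq\sqrt{\mathcal J(Y)}\cdot\frac{\sqrt n}{2\eta}.$$
By Proposition~\ref{p: entropy}, $\mathcal J(Y)\leq Cdn\,t^{\gamma-2}$. Multiplying by $\eta^2/\sqrt d$, we obtain
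$$\frac1d\,\E\sum_{(i,j)\in\Omega}u_iv_j\leq\frac n{4d}+Cn\,\eta\,t^{\gamma/2-1}\leq\frac n{4d}+Cn\,\eta^{\gamma/4}.$$
By Lemma~\ref{l: quasi}(1), it follows that $\E\,(r_\eta(H)/n)^2\leq2d^{-1/3}+C\eta^{\gamma/4}$.

It remains to remove the Gaussian perturbation. The function $s\mapsto\eta^2/(s^2+\eta^2)$ is $(1/\eta)$-Lipschitz, so by \eqref{eq: mirsky},
$$\E\,\big|r_\eta(H)-r_\eta(B+X/\sqrt d)\big|\leq\frac{\sqrt n}{\eta}\cdot t\sqrt{|\Omega|/d}\leq2n\,\eta^{\gamma/4}.\qedhere$$
\end{proof}

\section{The smallest singular values}\label{s: smallest}

The first two parts of this section are deterministic. Fix a complex $n\times n$ matrix $H$ and a set $\Omega\subset[n]\times[n]$. A set $S\subset\Omega$ is a {\it matching} if its elements lie in distinct rows and distinct columns. We denote these sets of rows and columns by $I(S)$ and $J(S)$. For $\theta>0$ and $a,b\in[0,\infty)^n$ define
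$$\mathcal Z_\theta(H):=\sum_{\text{matchings }S\subset\Omega}\theta^{2|S|}\,|\det H^{I(S),J(S)}|^2,\qquad\Psi(a,b):=\sum_{|I|=|J|}a^Ib^J\,|\det H^{I,J}|^2.$$
If $P(x)=\det(B+x/\sqrt d)$ for $x\in\R^\Omega$, then
\begin{equation}\label{eq: Z}
Z_\tau(x)=\mathcal Z_{\tau/\sqrt d}\,(B+x/\sqrt d).
\end{equation}
Call a pair $(a,b)$ {\it $\kappa$-admissible} if $a_ib_j\geq\kappa$ for all $(i,j)\in\Omega$.

\subsection{Removing the matching constraint}

The next lemma is proved by Gurvits' capacity method \cite{Gur1}, and is close to inequalities of Anari and Oveis Gharan \cite{AO} and of Straszak and Vishnoi \cite{SV}. We need a version in which the loss per variable is arbitrarily small.

\begin{lemma}\label{l: capacity}
Let $\varepsilon,\theta>0$ and $\kappa:=\varepsilon\theta^2$. Then
$$\mathcal Z_\theta(H)\geq(1+\varepsilon)^{-|\Omega|}\,\inf\big\{\Psi(a,b):\ (a,b)\mbox{ is $\kappa$-admissible}\big\}.$$
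\end{lemma}
\begin{proof}
Introduce variables $x_e,y_e$ for $e\in\Omega$, and set
$$f(x,y):=\Psi(a,b)\prod_{e\in\Omega}y_e,\qquad\mbox{where}\quad a_i=\sum_{e\text{ in row }i}x_e,\quad b_j=\sum_{e\text{ in column }j}\frac1{y_e}.$$
This is a homogeneous polynomial with non-negative coefficients, affine in each variable. The coefficient of $x^Sy^{\Omega\setminus S}$ is $|\det H^{I(S),J(S)}|^2$ if $S$ is a matching, and zero otherwise.

Expanding in the diagonal entries, we see that
$$\Psi(a,b)=\det\begin{pmatrix}\diag(a)&H\\-H^*&\diag(b)\end{pmatrix}.$$
If all $a_i$ and $b_j$ have positive real parts, this matrix has a positive definite Hermitian part and is therefore invertible. Empty rows and columns of $\Omega$ give $a_i=0$ or $b_j=0$. To deal with them, add a positive constant to all $a_i,b_j$, let it tend to zero, and use Hurwitz's theorem. We conclude that $f$ is identically zero or has no zeros with all variables in the open right half-plane. Being homogeneous, $f$ is stable.

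Enumerate the elements of $\Omega$. Let $f_0:=f$, and if $e$ is the $k$-th element, let
$$f_k:=\frac{\partial}{\partial w}\Big(f_{k-1}\big|_{x_e=\theta^2w,\ y_e=w}\Big)\Big|_{w=0}.$$
Each $f_k$ is stable and has non-negative coefficients, and $f_{|\Omega|}=\mathcal Z_\theta(H)$. Define
$${\rm Cap}_k:=\inf_{w>0}\frac{f_k(\kappa w,w)}{\prod w_{e'}},$$
where $w$ and the product are indexed by the elements $e'$ that remain after $k$ steps. If $x=\kappa w$ and $y=w$, then $(a,b)$ is $\kappa$-admissible. So ${\rm Cap}_0$ is at least the infimum in the lemma, and it suffices to show that ${\rm Cap}_{k-1}\leq(1+\varepsilon)\,{\rm Cap}_k$.

Fix positive values of all variables except $x_e$ and $y_e$, and write
$$f_{k-1}=f_{00}+f_{10}x_e+f_{01}y_e+f_{11}x_ey_e,\qquad f_k=\theta^2f_{10}+f_{01}.$$
By stability, $f_{00}f_{11}\leq f_{10}f_{01}$. Hence
\begin{align*}
\inf_{w>0}\frac{f_{k-1}(\kappa w,w)}w&=\kappa f_{10}+f_{01}+2\sqrt{\kappa f_{00}f_{11}}\leq\big(\sqrt{\kappa f_{10}}+\sqrt{f_{01}}\big)^2\\
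&\leq(1+\varepsilon^{-1})\kappa f_{10}+(1+\varepsilon)f_{01}=(1+\varepsilon)f_k.\qedhere
\end{align*}
\end{proof}

\subsection{Admissible weights}

\begin{lemma}\label{l: weights}
Let $\Omega$, $\delta$, $V$ and $\pi$ be as in Lemma~\ref{l: quasi}, and set $\ell:=\lceil16\delta n\rceil$. Assume that the principal submatrix $H_{V^c}$ of $H$ is invertible. Then for all $\kappa\in(0,1]$, $\eta\in(0,1/2]$ and $\kappa$-admissible $(a,b)$,
\begin{align*}
\log\Psi(a,b)\geq{}&\log\det(HH^*+\eta^2)+2\log|\det H_{V^c}|\\
&-\big(2r_\eta(H)+\ell\big)\log\frac e\kappa-\ell\log\Big(1+\frac{\|H\|_{HS}^2}{\ell}\Big).
\end{align*}
\end{lemma}
\begin{proof}
Replacing $(a,b)$ by $(\lambda a,b/\lambda)$ affects neither $\Psi$ nor admissibility. By Lemma~\ref{l: quasi}(2), the $\lceil\delta n\rceil$-th smallest of the numbers $a_i$ is positive, so we may assume that it equals $\sqrt\kappa$. Then fewer than $\delta n$ rows have $a_i<\sqrt\kappa$. At least $\delta n$ rows have $a_i\leq\sqrt\kappa$, and no element of $\Omega$ joins such a row to a column with $b_j<\sqrt\kappa$. Hence fewer than $\delta n$ columns have $b_j<\sqrt\kappa$.

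Set
$$I_0:=\big\{i\in V:\ a_i<\sqrt\kappa\ \mbox{ or }\ b_{\pi(i)}<\sqrt\kappa\big\},\qquad J_0:=\pi(I_0).$$
Then $|I_0|\leq2\delta n$. Since $a_ib_{\pi(i)}\geq\kappa$ for $i\in I_0$, we have
\begin{equation}\label{eq: weights}
a^Ib^J\geq\kappa^{|I|}\qquad\mbox{whenever }I_0\subset I\subset V,\quad J_0\subset J\subset V,\quad|I|=|J|.
\end{equation}

Let $\widetilde H$ be the Schur complement of $H_{V^c}$ in $H$. It is indexed by $V\times V$, and
$$|\det H^{I,J}|=|\det H_{V^c}|\,|\det\widetilde H^{I,J}|\qquad\mbox{for }I,J\subset V,\ |I|=|J|.$$
The matrix $\widetilde H^{I_0,J_0}$, padded with zeros, differs from $H$ by a matrix of rank at most $3|V^c|+2|I_0|\leq\ell$. Writing $s_j:=s_j(H)$, we get $s_j(\widetilde H^{I_0,J_0})\geq s_{j+\ell}$ for $j\leq n-\ell$.

Let $k$ be the number of $j$ with $s_j<\eta$, so that $k\leq2r_\eta(H)$. Set $q:=\max(n-k-\ell,0)$. By the Cauchy--Binet formula, the squared moduli of the $q\times q$ minors of $\widetilde H^{I_0,J_0}$ add up to at least $\prod_{j\leq q}s_j(\widetilde H^{I_0,J_0})^2$. Each such minor corresponds to a pair $I,J$ as in \eqref{eq: weights}, with $|I|=|V|-q\leq k+\ell$. Therefore
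$$\Psi(a,b)\geq\kappa^{k+\ell}\,|\det H_{V^c}|^2\prod_{\ell<j\leq n-k}s_j^2.$$

We compare the last product with $\det(HH^*+\eta^2)=\prod_j(s_j^2+\eta^2)$. The factors with $s_j<\eta$ are at most $1$. For $s_j\geq\eta$ we have $s_j^2+\eta^2\leq s_j^2\exp\big(2\eta^2/(s_j^2+\eta^2)\big)$. The first $\ell$ factors are bounded by the AM--GM inequality. Thus
$$\det(HH^*+\eta^2)\leq\Big(1+\frac{\|H\|_{HS}^2}\ell\Big)^\ell\,e^{2r_\eta(H)}\prod_{\ell<j\leq n-k}s_j^2.$$
The last two displays give the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th: tech}}

Let $z$ be such that $|z|\leq R$ and $\det(M-z)\neq0$, and set $H:=A-z$. Choose
$$\tau:=d^{-4/\gamma},\qquad\theta:=\tau/\sqrt d,\qquad\varepsilon:=d^{-2},\qquad\kappa:=\varepsilon\theta^2.$$
Then $\log(e/\kappa)\leq C\log d$. The polynomial $P(x)=\det(M-z+x/\sqrt d)$ is non-zero. Proposition~\ref{p: smoothed} and \eqref{eq: Z} give
$$\E\big(\log\mathcal Z_\theta(H)-2nL_0(z)\big)\leq Cn/d.$$
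Lemmas~\ref{l: capacity} and~\ref{l: weights}, applied with $\eta=1/d$, show that
\begin{align*}
2nL_{1/d}(z)-\log\mathcal Z_\theta(H)\leq{}&\frac{2n}d+C\big(r_{1/d}(H)+\ell\big)\log d\\
&+\ell\log\Big(1+\frac{\|H\|_{HS}^2}\ell\Big)-2\log|\det(A_{V^c}-z)|.
\end{align*}
Here $\ell$ is of order $nd^{-1/6}$, and $\E\,r_{1/d}(H)\leq Cnd^{-\gamma/8}$ by Proposition~\ref{p: intermediate}. By Jensen's inequality, $\E\log(1+\|H\|_{HS}^2/\ell)\leq C_R\log d$.

The set $V$ does not depend on $z$. Factoring the characteristic polynomial of $A_{V^c}$, we get
$$-\int_{|z|\leq R}\log|\det(A_{V^c}-z)|\,dz\leq|V^c|\int_{|w|\leq1}\log\frac1{|w|}\,dw\leq Cnd^{-1/6}.$$
Altogether,
$$\E\int_{|z|\leq R}\big(L_{1/d}(z)-L_0(z)\big)\,dz\leq C_R\,d^{-\gamma/8}\log d.$$
Since $L_\eta$ increases with $\eta$, this proves the theorem for $\eta\leq1/d$. For $\eta>1/d$, we add the bound
$$\E\big(L_\eta(z)-L_{1/d}(z)\big)=\int_{1/d}^\eta\frac{\E\,r_u(H)}n\,\frac{du}u\leq C\big(\eta^{\gamma/8}+d^{-1/6}\log d\big),$$
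which again follows from Proposition~\ref{p: intermediate}.\qed

\section{Sparse marginals are almost independent}\label{s: decoupling}

\begin{prop}\label{p: coupling}
Let $\Xi=(\xi_1,\dots,\xi_m)$ be isotropic and log-concave. Let $\Omega$ contain each element of $[m]$ with probability $p$, independently of everything else. Then, on a larger probability space, there are variables $(\xi_e')_{e\in\Omega}$ that are conditionally independent given $\Omega$, with each $\xi'_e$ conditionally distributed as $\xi_e$, and such that
$$\E\sum_{e\in\Omega}|\xi_e-\xi_e'|\leq Cp^{1/10}\,\E|\Omega|.$$
\end{prop}
\begin{proof}
Let $\sigma:=p^{1/10}$ and $Y:=\Xi+\sigma G$. Fix $e\in[m]$ and $x\in\R$. For $T\subset[e-1]$ set
$$F_T:=\Prob\{Y_e\leq x\mid Y_T\}=\E\big(\phi(\Xi_T)\mid Y_T\big),\qquad\mbox{where }\phi(\Xi_T):=\Prob\{Y_e\leq x\mid\Xi_T\}.$$
The conditional density of $\Xi_T$ given $Y_T=y$ is proportional to a log-concave function times $\exp(-|\cdot-y|^2/2\sigma^2)$. By the Brascamp--Lieb inequality \cite{BL}, its covariance is at most $\sigma^2\Id$. Differentiating in $y$, we find
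$$|\nabla F_T|=\sigma^{-2}\big|\Cov\big(\phi(\Xi_T),\Xi_T\mid Y_T\big)\big|\leq1/\sigma.$$

Now take $T:=\Omega\cap[e-1]$, and let $\bar F:=\E_TF_T$, viewed as a function of $Y$. Since $\partial_jF_T=0$ for $j\notin T$, the Cauchy--Schwarz inequality gives
$$|\nabla\bar F|^2=\sum_j\big(\E_T\,{\bf 1}_{\{j\in T\}}\partial_jF_T\big)^2\leq p\,\E_T|\nabla F_T|^2\leq p/\sigma^2.$$
Therefore, by Theorem~\ref{th: KLS} applied to $Y$,
$$\E_T\Var_Y(F_T)=\Cov\big({\bf 1}_{\{Y_e\leq x\}},\bar F\big)\leq(\Var\bar F)^{1/2}\leq C\sqrt p/\sigma.$$
Together with Chebyshev's inequality, this yields
$$\E\,\big|F_T-\Prob\{Y_e\leq x\}\big|\leq\min\big(Cp^{1/4}\sigma^{-1/2},\,4/x^2\big).$$
Integrate over $x$. The expected $1$-Wasserstein distance between the conditional law of $Y_e$ given $Y_T$ and the law of $Y_e$ is then at most $Cp^{1/8}\sigma^{-1/4}=Cp^{1/10}$. The laws of $Y_e$ and $\xi_e$ are within distance $\sigma$ of each other.

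We finish with the Knothe--Rosenblatt coupling. For $e\in\Omega$, let $\omega_e$ be the conditional distribution function of $Y_e$ given $Y_{\Omega\cap[e-1]}$, evaluated at $Y_e$. Given $\Omega$, these variables are independent and uniform on $[0,1]$. Let $\xi_e'$ be the $\omega_e$-quantile of $\xi_e$. The quantile coupling attains the $1$-Wasserstein distance, and the event $\{e\in\Omega\}$ is independent of $T$. Hence $\E(|Y_e-\xi'_e|\mid e\in\Omega)\leq Cp^{1/10}$. Since $\E|Y_e-\xi_e|\leq\sigma$, the result follows.
\end{proof}

\begin{cor}[Reduction to independent weights]\label{c: decoupling}
Let $\Gr\subset[n]\times[n]$ have $Dn$ elements, let $\Xi$ be isotropic and log-concave in $\R^\Gr$, and let $\Omega\subset\Gr$ and $\Xi'_\Omega=(\xi'_e)_{e\in\Omega}$ be as in Proposition~\ref{p: coupling}. Set $d:=pD$. For a non-random matrix $M$, let $A:=M+\Xi_\Omega/\sqrt d$ and $A':=M+\Xi'_\Omega/\sqrt d$. Then, whenever $z$ is not an eigenvalue of $M$,
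$$\E\,\big|L_0^A(z)-L_0^{A'}(z)\big|\leq Cd\,p^{\gamma/40}.$$
\end{cor}
\begin{proof}
Given $\Omega$, both $\Xi_\Omega$ and $\Xi'_\Omega$ are isotropic and log-concave. Apply Proposition~\ref{p: smoothed} to each of them, with $P(x)=\det(M-z+x/\sqrt d)$. By the Lipschitz property of $\log Z_\tau$ and Proposition~\ref{p: coupling},
$$2n\,\E\,\big|L_0^A(z)-L_0^{A'}(z)\big|\leq Cdn\,\big(\tau^{\gamma/2}+p^{1/10}/\tau\big).$$
Take $\tau=p^{1/20}$.
\end{proof}

\section{Proof of the circular law}\label{s: circular}

We drop the index $n$ and work in a setting that covers all three limit theorems. Let $\Gr\subset[n]\times[n]$ be symmetric, with exactly $D$ elements in each row. Let $\Omega$ contain each element of $\Gr$ with probability $p$, independently of everything else, and assume that $d:=pD\to\infty$. Let $\Xi$ be log-concave in $\R^\Gr$, let $M$ be non-random, and assume that
$$\Id\preceq\Cov\Xi\preceq K\,\Id,\qquad\E\|\Xi\|_{HS}^2\leq KDn,\qquad\|M\|_{HS}^2\leq Kn.$$
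Set $A:=M+\Xi_\Omega/\sqrt d$, so that $\E\|A\|_{HS}^2\leq4Kn$.

\subsection{Convergence to the Brown measure}

\begin{lemma}\label{l: concentration}
Suppose that $\E\,\nu(A-z)\to\nu_z$ weakly for almost every $z$, and set $U_\eta(z):=\frac12\int\log(s^2+\eta^2)\,d\nu_z(s)$. Then for all $\eta,R>0$,
$$\E\int_{|z|\leq R}|L_\eta(z)-U_\eta(z)|\,dz\to0.$$
\end{lemma}
\begin{proof}
The function $\frac12\log(s^2+\eta^2)$ is $\frac1{2\eta}$-Lipschitz. By \eqref{eq: mirsky}, for fixed $\Omega$ the quantity $L_\eta(z)$ is a $(2\eta\sqrt{nd})^{-1}$-Lipschitz function of $\Xi$. By Theorem~\ref{th: KLS}, its conditional variance is at most $CK/(\eta^2nd)$.

Adding an element $e$ to $\Omega$ changes $\E(L_\eta(z)\mid\Omega)$ by at most $\E|\xi_e|/(2\eta n\sqrt d)$, again by \eqref{eq: mirsky}. The Efron--Stein inequality bounds the variance of this conditional expectation by $K/(\eta^2n)$. Thus $\Var L_\eta(z)\leq CK/(\eta^2n)$.

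The second moments of $\E\,\nu(A-z)$ are bounded uniformly for $|z|\leq R$. Hence $\E L_\eta(z)$ is bounded there and tends to $U_\eta(z)$ for almost every $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: brown}]
Here $\Gr=[n]\times[n]$. Let $\mathcal E$ be the event that $\Omega$ is $d$-quasirandom and $\E(\|A\|_{HS}^2\mid\Omega)\leq dn$. By \eqref{eq: prob quasi} and Markov's inequality, $\Prob(\mathcal E)\to1$. Applying Theorem~\ref{th: tech} conditionally on $\Omega$, we get
$$\E\,{\bf 1}_{\mathcal E}\int_{|z|\leq R}(L_\eta-L_0)\,dz\leq C_R(\eta^c+d^{-c}).$$
For $0<\eta'<\eta$ we have $L_0\leq L_{\eta'}\leq L_\eta$, so Lemma~\ref{l: concentration} gives $\int_{|z|\leq R}(U_\eta-U_{\eta'})\,dz\leq C_R\eta^c$. By monotone convergence, $U$ is locally integrable and $\int_{|z|\leq R}(U_\eta-U)\,dz\leq C_R\eta^c$. Letting first $n\to\infty$ and then $\eta\to0$, we conclude that $\int_{|z|\leq R}|L_0-U|\,dz\to0$ in probability.

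Hence, for every smooth compactly supported $f$,
\begin{equation}\label{eq: girko}
\int f\,d\mu(A)=\frac1{2\pi}\int L_0\,\Delta f\,dz
\end{equation}
tends in probability to $\frac1{2\pi}\int U\Delta f\,dz$. By Weyl's inequality, $\E\int|w|^2d\mu(A)\leq4K$. So no mass escapes to infinity, and the convergence is weak.
\end{proof}

\subsection{Dilution makes the moments circular}

Let $\nu_z^\circ$ be the distribution of $|{\bf c}-z|$, where ${\bf c}$ is a standard circular element. Equivalently, it is the limiting singular value distribution of a shifted Ginibre matrix. It is compactly supported, and (see \cite{BC})
$$\int\log s\,d\nu_z^\circ(s)=U_\circ(z):=\begin{cases}(|z|^2-1)/2,&|z|\leq1,\\\log|z|,&|z|>1,\end{cases}$$
which is the logarithmic potential of $\mu_\circ$.

\begin{lemma}\label{l: moments}
If $\Xi$ is isotropic, $M=0$ and $p\to0$, then $\E\,\nu(A-z)\to\nu_z^\circ$ weakly for every $z$.
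\end{lemma}
\begin{proof}
Let $\hat A:=A-p\,\Xi/\sqrt d$. Since $\E\|A-\hat A\|_{HS}^2=pn=o(n)$, inequality \eqref{eq: mirsky} allows us to replace $A$ by $\hat A$. It then suffices to show that the expected $*$-moments of $\hat A$ converge to those of ${\bf c}$.

Expand the expected normalized trace of a word of length $k$ in $\hat A$ and $\hat A^*$ as a sum over closed walks in $\Gr$. The factors ${\bf 1}_{\{e\in\Omega\}}-p$ are centered, mutually independent, and independent of $\Xi$. So a term vanishes if it uses some entry exactly once. Consider the remaining walks that have $v$ distinct vertices and use $m$ distinct entries; then $v-1\leq m\leq k/2$. There are at most $C_knD^{v-1}$ of them, and by H\"older's inequality each contributes at most $C_kp^md^{-k/2}/n$. Their total contribution is $O(D^{v-1-m}d^{m-k/2})$, which tends to zero unless $v-1=m=k/2$.

In that case the entries form a tree, and each is used twice. The possible shapes of such walks correspond to the non-crossing pairings that match the letters $\hat A$ with the letters $\hat A^*$. Their number is the required $*$-moment of ${\bf c}$. Each shape contributes
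$$\frac{(1-p)^m}{nD^m}\sum\E\prod_e\xi_e^2,$$
where the sum runs over the injective embeddings of a directed tree into $\Gr$ and the product over its $m$ edges.

Allowing non-injective embeddings changes this by $O(1/D)$. We may then sum over the position of a leaf, which produces a factor $D^{-1}\sum_j\xi_{ij}^2$ or $D^{-1}\sum_j\xi_{ji}^2$. By Theorem~\ref{th: KLS}, this factor is within $CD^{-1/2}$ of $1$ in $L_2$. The product of the other factors is bounded in $L_2$, so the leaf can be removed at a cost of $O(D^{-1/2})$. Removing all leaves in turn, we see that each shape contributes $1+o(1)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th: main}}

The implication (2)$\Rightarrow$(1) follows from Theorem~\ref{th: brown} and Lemma~\ref{l: moments}.

For the converse, suppose first that $pn$ is bounded along a subsequence. Then the expected proportion of zero rows, $(1-p)^n$, stays bounded away from zero. Hence so does $\E\,\mu(A)(\{0\})$, and the circular law fails.

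Suppose now that $p\geq p_0>0$ along a subsequence. Let $G_1$ and $G_2$ be independent standard Gaussian matrices of sizes $n\times2n$ and $n\times n$, and set
$$W:=G_1G_1^\top,\qquad\Xi:=\frac{W-2n\,\Id}{2\sqrt n}+\frac{G_2-G_2^\top}2.$$
The density of $W$ on the positive definite cone is proportional to $(\det W)^{(n-1)/2}e^{-\tr W/2}$, so $\Xi$ is log-concave. The entries of $W$ on and above the diagonal are uncorrelated, with variance $4n$ on the diagonal and $2n$ above it. It follows that $\Xi$ is isotropic.

For distinct $i,j,k$ we have $\E\,\xi_{ij}\xi_{jk}\xi_{ki}=\E\,W_{ij}W_{jk}W_{ki}/(8n^{3/2})=1/(4\sqrt n)$. Only $O(n^2)$ triples have a repeated index, so
\begin{equation}\label{eq: third}
\E\int w^3\,d\mu(A)=\frac1n\,\E\tr A^3=\frac{p^{3/2}}4+o(1).
\end{equation}
On the other hand, averaging over $\Omega$ first,
$$d^2\,\E\tr(AA^\top)^2\leq\E\tr(\Xi\Xi^\top)^2+\sum_{i,j,k}\E\,\xi_{ij}^2\xi_{kj}^2\leq Cn^3,$$
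because $\E\|\Xi\|^4\leq Cn^2$. By Weyl's inequality, $\E\int|w|^4d\mu(A)$ is bounded along the subsequence. The circular law would therefore force the left-hand side of \eqref{eq: third} to tend to $\int w^3d\mu_\circ=0$, a contradiction.\qed

\subsection{Arbitrary graphs}

We need two more known results. The first is a special case of \cite[Theorem~1.4]{HS}, in the form for non-identically distributed entries given in the remark that follows \cite[Theorem~1.1]{HS}.

\begin{theor}[Han--Song]\label{th: HS}
Let $\Sigma_n=(\sigma_{ij})$ be non-random non-negative $n\times n$ matrices with $\max\sigma_{ij}\to0$ and $\sum\sigma_{ij}=O(n)$. For each $n$, let $\xi_{ij}$ be independent centered real variables of unit variance, with uniformly bounded densities and uniformly integrable squares. Suppose that $\frac1n\log\per(\Sigma_n+e^t\,\Id)\to\Phi(t)$ for every $t\in\R$. Then the spectral measure of $(\sqrt{\sigma_{ij}}\,\xi_{ij})$ converges weakly in probability to the rotation invariant law $\mu$ with $\mu\{|w|\leq r\}=\Phi'_+(2\log r)$.
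\end{theor}

\begin{theor}[Gurvits, \cite{Gur2}]\label{th: bethe}
If $B$ is non-negative and $\Pi$ is a doubly stochastic matrix supported on the non-zero entries of $B$, then
$$\log\per B\geq\sum_{i,j}\Big(\Pi_{ij}\log\frac{B_{ij}}{\Pi_{ij}}+(1-\Pi_{ij})\log(1-\Pi_{ij})\Big).$$
\end{theor}

From now on $\Gr$ has no loops. A directed graph is {\it Eulerian} if each vertex has equal in-degree and out-degree. The symmetry of $\Gr$ is essential in the next lemma.

\begin{lemma}\label{l: euler}
Let $d_+:=d+d^{2/3}$. With probability $1-o(1)$, we have $|\Omega|\leq2dn$, and $\Omega$ contains an Eulerian subgraph with $(1-o(1))dn$ edges and all out-degrees at most $d_+$.
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of those edges of $\Omega$ whose two endpoints both have total degree (in-degree plus out-degree) at most $2d_+$. By Chebyshev's and Markov's inequalities, $|\Omega|$ and $|\Gamma|$ both equal $(1+o(1))dn$ with probability $1-o(1)$. Always $|\Gamma|\leq2dn$, and any Eulerian subgraph of $\Gamma$ has out-degrees at most $d_+$.

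By linear programming duality and total unimodularity, the largest Eulerian subgraph of $\Gamma$ has
$$\min_{\phi\in\mathbb Z^n}\sum_{(i,j)\in\Gamma}(1+\phi_j-\phi_i)_+\geq|\Gamma|+\min_{\phi\in\mathbb Z^n}\sum_{(i,j)\in\Gamma}\sign(\phi_j-\phi_i)$$
edges. Condition on the number of elements of $\Omega$ in each pair $\{(i,j),(j,i)\}$. This determines $\Gamma$ up to orientation. The double edges contribute zero to the last sum, and the single edges are oriented independently and uniformly.

A family of at most $2dn$ linear forms on $\R^n$ has at most $(Cd)^n$ sign patterns. For each pattern, Hoeffding's inequality shows that the sum is below $-d^{2/3}n$ with probability at most $\exp(-d^{1/3}n/4)$. A union bound finishes the proof.
\end{proof}

Let $\Sigma$ be the matrix with entries $1/d$ on $\Omega$ and $0$ elsewhere. We claim that, along any sequence of sets $\Omega$ satisfying the conclusion of Lemma~\ref{l: euler},
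\begin{equation}\label{eq: per}
\liminf\frac1{2n}\log\per(\Sigma+|z|^2\,\Id)\geq U_\circ(z),\qquad z\neq0.
\end{equation}
For $|z|\geq1$ the identity permutation suffices. For $0<|z|<1$, let $q:=|z|^2$ and $x:=1-q$. Let $\Pi$ equal $x/d_+$ on the edges of the Eulerian subgraph, and choose its diagonal entries to make it doubly stochastic. These entries lie in $[q,1]$, and their average tends to $q$. In Theorem~\ref{th: bethe}, the off-diagonal terms therefore add up to $n(-x\log x-x+o(1))$, and the diagonal terms to $n(x\log x+o(1))$. The total is $n(q-1+o(1))$, which proves \eqref{eq: per}.

\begin{proof}[Proof of Theorem~\ref{th: graphs}]
Take $c:=\gamma/120$. Then $d\leq D^c$ implies that $p\to0$ and $d\,p^{\gamma/40}\to0$. By Corollary~\ref{c: decoupling} and \eqref{eq: girko}, we may assume that the weights are independent.

Since $L_0\leq L_\eta$, Lemmas~\ref{l: concentration} and~\ref{l: moments} give, on letting $\eta\to0$,
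\begin{equation}\label{eq: upper}
\E\Big(\int_{|z|\leq R}(L_0-U_\circ)\,dz\Big)_+\to0\qquad\mbox{for every }R.
\end{equation}
Realize the sets $\Omega$ on one probability space. Any subsequence has a further subsequence along which, almost surely, the conclusion of Lemma~\ref{l: euler} holds and \eqref{eq: upper} holds conditionally on $\Omega$ for all integers $R$. By dominated convergence, it suffices to prove the circular law for a fixed sequence of sets $\Omega$ with these properties.

The functions $\Phi_n(t):=\frac1n\log\per(\Sigma+e^t\,\Id)$ are convex and satisfy $t\leq\Phi_n(t)\leq\log(e^t+2)$. So any subsequence has a further one along which they converge pointwise to some $\Phi$. By Theorem~\ref{th: HS}, $\mu(A)$ then converges in probability to a rotation invariant law $\mu$.

Let $U$ be the logarithmic potential of $\mu$. Its right derivative with respect to $\log|z|$ is $\mu\{|w|\leq|z|\}=\Phi_+'(2\log|z|)$. Comparing the behavior at infinity, we get $U(z)=\frac12\Phi(2\log|z|)$. Hence $U\geq U_\circ$ by \eqref{eq: per}.

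On the other hand, the function $w\mapsto\int_{|z|\leq R}\log|z-w|\,dz$ is continuous and grows logarithmically, while $\E\int|w|^2d\mu(A)\leq2$. Therefore $\int_{|z|\leq R}L_0\,dz\to\int_{|z|\leq R}U\,dz$ in probability, and \eqref{eq: upper} gives $\int_{|z|\leq R}(U-U_\circ)\,dz\leq0$ for every integer $R$. Thus $U=U_\circ$ almost everywhere, and $\mu=\mu_\circ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad1} R.~Adamczak, On the Marchenko--Pastur and circular laws for some classes of random matrices with dependent entries, Electron. J. Probab. 16 (2011).

\bibitem{Ad2} R.~Adamczak, Some remarks on the Dozier--Silverstein theorem for random matrices with dependent entries, Random Matrices Theory Appl. 2 (2013).

\bibitem{AC} R.~Adamczak and D.~Chafa\"\i, Circular law for random matrices with unconditional log-concave distribution, Commun. Contemp. Math. 17 (2015); arXiv:1303.5838.

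\bibitem{AO} N.~Anari and S.~Oveis Gharan, A generalization of permanent inequalities and applications in counting and optimization, arXiv:1702.02937.

\bibitem{BK} K.~Balasubramanian and S.~Kasiviswanathan, A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures, arXiv:2610.07728.

\bibitem{BN} K.~Ball and V.~H.~Nguyen, Entropy jumps for isotropic log-concave random vectors and spectral gap, Studia Math. 213 (2012).

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, Long cycles in subgraphs of (pseudo)random directed graphs, J. Graph Theory 70 (2012).

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture, arXiv:2610.05474.

\bibitem{BC} C.~Bordenave and D.~Chafa\"\i, Around the circular law, Probab. Surv. 9 (2012).

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976).

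\bibitem{CZ} T.~M.~Cover and Z.~Zhang, On the maximum entropy of the sum of two dependent random variables, IEEE Trans. Inform. Theory 40 (1994).

\bibitem{Gur1} L.~Gurvits, Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, Electron. J. Combin. 15 (2008).

\bibitem{Gur2} L.~Gurvits, Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation, arXiv:1106.2844.

\bibitem{HS} Y.~Han and Z.~Song, A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices, arXiv:2611.25547.

\bibitem{RT} M.~Rudelson and K.~Tikhomirov, The sparse circular law under minimal assumptions, Geom. Funct. Anal. 29 (2019); arXiv:1807.08085.

\bibitem{SSS1} A.~Sah, J.~Sahasrabudhe and M.~Sawhney, The sparse circular law, revisited, arXiv:2310.17600.

\bibitem{SSS2} A.~Sah, J.~Sahasrabudhe and M.~Sawhney, The limiting spectral law for sparse iid matrices, arXiv:2310.17635.

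\bibitem{SZ} Song and Zhang, An $O(1)$ bound for the KLS constant, arXiv:2610.01447.

\bibitem{SV} D.~Straszak and N.~K.~Vishnoi, Real stable polynomials and matroids: optimization and counting, arXiv:1611.04548.

\bibitem{TV} T.~Tao and V.~Vu, Random matrices: universality of ESDs and the circular law (with an appendix by M.~Krishnapur), Ann. Probab. 38 (2010).

\bibitem{Wagner} D.~G.~Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc. 48 (2011).

\end{thebibliography}

\end{document}
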